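\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\def\<{\langle}\def\>{\rangle}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\PP{{\mathbb P}}
\def\wh{\widehat}\def\ov{\overline}
\def\B{{\mathcal B}}\def\Sy{{\mathcal S}}\def\Pu{{\mathcal P}}
\def\G{{\mathcal G}}
\def\GT{\widehat{\mathrm{GT}}}
\def\Aut{\mathrm{Aut}}\def\Out{\mathrm{Out}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\Ga{\Gamma}
\def\de{\delta}\def\sig{\sigma}
\def\Remark{\paragraph{Remark.}}

\begin{document}

\title{\bf Profinite Artin groups and the\\ Grothendieck--Teichm\"uller group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Grothendieck--Teichm\"uller group $\GT$ acts faithfully, by outer automorphisms, on the profinite completion of every irreducible Artin group of spherical type and rank at least $3$. This action extends that of the absolute Galois group of $\Q$. For the types $B_n$ and $D_n$, $n\ge5$, we find all the automorphisms of the completion: modulo the centre, the outer automorphism group is $\GT$ for $D_n$ with $n$ odd, and $\GT\times C_2$ in the other cases. For the types $E_6$, $E_7$ and $E_8$ we show that $\GT$ is a retract of the outer automorphism group.
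\end{abstract}

\section{Introduction}

Let $\Ga$ be a Coxeter graph with vertices $1,\dots,n$ and labels $m_{ij}$. The \emph{Artin group} $A(\Ga)$ has generators $a_1,\dots,a_n$ and relations
\[
a_ia_ja_i\cdots=a_ja_ia_j\cdots\qquad(m_{ij}\text{ letters on each side}).
\]
Adding the relations $a_i^2=1$ gives the \emph{Coxeter group} $W(\Ga)$. In this paper $\Ga$ is always connected and of \emph{spherical type}, that is, $W(\Ga)$ is finite. Let $M(\Ga)$ be the complement of the reflecting hyperplanes in the complexified reflection representation. Brieskorn \cite{Br} proved that $A(\Ga)$ is the fundamental group of $N(\Ga)=M(\Ga)/W(\Ga)$. For $\Ga=A_{n-1}$ one obtains the braid group $\B_n$ and the symmetric group $\Sy_n$.

Dyer and Grossman \cite{DG} showed that the only nontrivial outer automorphism of $\B_n$ is the inversion of the generators. Crisp and Paris \cite{CP} wrote $A(B_n)$ and $A(D_n)$ as semidirect products $F\rtimes\B_n$ with $F$ free, and found the automorphisms which preserve $F$. The full automorphism groups were later determined in \cite{CC} for type $B_n$, and in \cite{So,CaP,PS} for type $D_n$.

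The variety $N(\Ga)$ is defined over $\Q$, and the inversion comes from complex conjugation. On the profinite completion $\wh A(\Ga)$ it is therefore one element in an outer action of the whole Galois group $G_\Q$. Drinfeld \cite{Dr} defined, by three explicit equations, a group $\GT$ which acts on the profinite braid groups. It contains $G_\Q$ (see Ihara \cite{Ih}), and it is a well-known open problem whether the two are equal. By work of Hoshi, Minamide and Mochizuki \cite{HMM} and of Minamide and Nakamura \cite{MN}, $\GT$ is exactly the outer automorphism group of $\wh\B_n$ modulo its centre, for $n\ge4$. For other types, Matsumoto \cite{Mat} studied the Galois action on $\wh A(E_7)$, and Marin \cite{Mar} proved that the Galois action is faithful and discussed its possible connections with $\GT$.

Two questions arise. Does the Galois action on $\wh A(\Ga)$ extend to $\GT$? Does $\wh A(\Ga)$ have any other automorphisms? A negative answer to the first question, for a single $\Ga$, would prove that $\GT\neq G_\Q$. The exceptional types are the natural candidates, since the equations of $\GT$ refer only to braid groups.

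We show that the first question has a positive answer for every $\Ga$ of rank at least $3$: the Galois action extends to an injective homomorphism
\[
e:\GT\longrightarrow\Out(\wh A(\Ga))
\]
(see Theorem \ref{action}). For $B_n$ and $D_n$ an action of $\GT$ can be read from the semidirect products. To our knowledge none was known for $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$. The construction uses the semidirect product of type $B_n$ for every $\Ga$. Indeed, $A(\Ga)$ is the group of coinvariants of a free group under a finite index subgroup of $\B_n$, and $\GT$ preserves this subgroup up to conjugacy.

We answer the second question completely for the types $B_n$ and $D_n$ with $n\ge5$. If $Z$ denotes the centre, then
\[
\Out(\wh A(B_n)/Z)\cong\GT\times C_2\,,\qquad
\Out(\wh A(D_n)/Z)\cong
\begin{cases}\GT\times C_2&\text{if $n$ is even,}\\ \GT&\text{if $n$ is odd}\end{cases}
\]
(see Theorems \ref{typeB} and \ref{typeD}, and Corollary \ref{centre} for the groups with their centres). No hypothesis is made on the automorphisms. The case $B_n$ is a short deduction from \cite{HMM}. The case $D_n$ requires a profinite version of the main technical result of \cite{CP}, and the arguments with reduced words used there are not available.

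In the last section we prove that, for $\Ga=E_6$, $E_7$ or $E_8$, there is a homomorphism $\rho:\Out(\wh A(\Ga))\to\GT$ such that $\rho\circ e$ is the identity (see Theorem \ref{typeE}). We do not determine the kernel of $\rho$.

\section{The semidirect products and their completions}\label{sect2}

When we deal with profinite groups, homomorphisms are continuous, subgroups are closed, and generation is topological. We write $\iota_g$ for the map $h\mapsto ghg^{-1}$. The following standard facts are used freely (see \cite{RZ}). The completion of $F\rtimes Q$ is $\wh F\rtimes\wh Q$ if $F$ is finitely generated. The closure of a finitely generated subgroup of a finitely generated virtually free group is its own completion. A nontrivial finitely generated normal subgroup of a nonabelian free profinite group of finite rank is open.

\subsection{Braid groups}

Let $\al_1,\dots,\al_{n-1}$ be the standard generators of $\B_n$, and let $\Pu_n$ be the pure braid group. Put $\zeta_k=(\al_1\cdots\al_{k-1})^k$ and $y_k=\zeta_k\zeta_{k-1}^{-1}$, with $y_1=1$. The group $\Pi_m=\wh\Pu_{m-1}/\<\zeta_{m-1}\>$ is the profinite fundamental group of the moduli space $M_{0,m}$ of $m$ ordered points on the sphere, and its centre is trivial. The group $\Sy_m$ acts on $M_{0,m}$. An \emph{inertia subgroup} of a divisor is a subgroup generated by a meridian of that divisor.

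The elements of $\GT$ are certain pairs $\sig=(\lambda,f)$, where $\lambda\in\wh\Z^\times$ and $f$ lies in the derived subgroup of the free profinite group of rank $2$. We use the following results rather than the defining equations.

\begin{thm}\label{known}
\begin{enumerate}
\item[(1)] {\rm\cite{Dr,IM,LS}} The formula $\sig(\al_i)=f(y_i,\al_i^2)^{-1}\al_i^\lambda f(y_i,\al_i^2)$ defines an action of $\GT$ on $\wh\B_n$ which extends the Galois action. One has $\sig(\zeta_k)=\zeta_k^\lambda$.
\item[(2)] {\rm\cite{HS}} The resulting outer actions on the groups $\Pi_m$, $m\ge4$, are faithful. They commute with $\Sy_m$ and with the forgetful maps, and they fix the conjugacy class of the inertia subgroups of each boundary divisor.
\item[(3)] {\rm\cite{HMM}} If $m\ge5$, then $\Out(\Pi_m)=\GT\times\Sy_m$.
\item[(4)] {\rm\cite{MN}} If $n\ge4$, then $\GT\to\Out(\wh\B_n/\<\zeta_n\>)$ is an isomorphism.
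\end{enumerate}
\end{thm}

By (1), each $\sig\in\GT$ induces the identity on $\Sy_n$. By (2), the subgroups $\GT$ and $\Sy_3$ of $\Out(\Pi_4)$ meet trivially, since $\Sy_3$ permutes the three punctures of $M_{0,4}$ faithfully.

The next two statements will be used to find characteristic subgroups.

\begin{thm}[Hughes--Ng--Ragosta--Scherich--Verberne \cite{HNRSV}; see also \cite{GHP}]\label{quotients}
If $\Ga=B_n$ or $D_n$ with $n\ge5$, then all epimorphisms $A(\Ga)\to\Sy_n$ have the same kernel. If $\Ga=E_6$, $E_7$ or $E_8$, then all epimorphisms $A(\Ga)\to W(\Ga)/Z(W(\Ga))$ have the same kernel.
\end{thm}

\begin{lemma}\label{normal}
Let $\ell$ be a prime and let $N$ be a finitely generated normal subgroup of $\Pi_m$. If every homomorphism $\Pi_m\to\Z_\ell$ vanishes on $N$, then $N=1$.
\end{lemma}

\begin{proof}
We argue by induction, starting with $\Pi_3=1$. The image of $N$ in $\Pi_{m-1}$ is trivial, so $N$ lies in the kernel of $\Pi_m\to\Pi_{m-1}$, which is free of rank $m-2$. If $N\ne1$, then $N$ is open in this kernel and contains a positive power of a meridian. The winding number of a suitable cross-ratio does not vanish on such an element.
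\end{proof}

\subsection{Artin's representation}

Let $F_n$ be the free group on $u_1,\dots,u_n$, and put $u_0=u_1\cdots u_n$. The braid $\al_i$ acts on $F_n$ by
\[
u_i\mapsto u_{i+1}\,,\qquad u_{i+1}\mapsto u_{i+1}^{-1}u_iu_{i+1}\,,\qquad u_j\mapsto u_j\quad(j\ne i,i+1).
\]
Every braid fixes $u_0$, and $\zeta_n$ acts as conjugation by $u_0^{-1}$. Since $\al_i$ moves $u_{i+1}$ one place to the left without changing it, we have:
\begin{equation}\label{move}
\text{if } i_1<\dots<i_k,\text{ then some braid sends }(u_1,\dots,u_k)\text{ to }(u_{i_1},\dots,u_{i_k}).
\end{equation}

The group $F_n\rtimes\B_n$ is $A(B_n)$, see \cite[Proposition 2.1]{CP}. We identify it with the stabilizer of the last string in $\B_{n+1}$ by setting
$u_i=\al_n\cdots\al_{i+1}\al_i^2\al_{i+1}^{-1}\cdots\al_n^{-1}$. Then $u_0=y_{n+1}$. Thus $\GT$ acts on $\wh F_n\rtimes\wh\B_n$, and it preserves $\wh\B_n$.

\begin{lemma}\label{free}
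Let $\sig=(\lambda,f)\in\GT$.
\begin{enumerate}
\item[(i)] $\sig$ preserves $\wh F_n$, sends $u_0$ to $u_0^\lambda$, and sends each $u_i$ to a conjugate of $u_i^\lambda$ in $\wh F_n$. In particular, $\wh\B_n\rtimes\GT$ acts on $\wh F_n$.
\item[(ii)] Let $\sig_{(2)}$ be the automorphism of $\wh F_2=\<u_1,u_2\>$ given by $\sig$ when $n=2$. For any $n\ge2$ there exist $\be\in\wh\B_n$ and $h\in\wh F_n$ such that $\be\sig$ agrees with $\iota_h\sig_{(2)}$ on $\<u_1,u_2\>$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $g\in\B_{n+1}$ the element $\sig(g)g^{-1}$ lies in $\wh\Pu_{n+1}=\wh F_n\rtimes\wh\Pu_n$. Hence $\sig(u_i)$ is conjugate to $u_i^\lambda$ in $\wh\Pu_{n+1}$. A pure braid sends $u_i$ to a conjugate in $\wh F_n$, and (i) follows. For (ii), take $g=\al_n\cdots\al_3$. Then $\iota_g$ carries the elements $u_1,u_2$ of $\B_3$ to the elements $u_1,u_2$ of $\B_{n+1}$, and it suffices to write $\sig(g)g^{-1}=\be^{-1}h$.
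\end{proof}

\subsection{The braid monodromy}\label{monodromy}

Let $K$ be the quotient of $F_n$ by the relations $u_i^2=1$, let $x_i$ be the image of $u_i$, and put $\de=x_1\cdots x_n$. The elements of even length form a subgroup $F$, which is free on the elements $g_i=x_ix_{i+1}$, $1\le i\le n-1$. The braid $\al_i$ acts by
\begin{equation}\label{mono}
g_{i-1}\mapsto g_{i-1}g_i\,,\qquad g_{i+1}\mapsto g_i^{-1}g_{i+1}\,,\qquad g_j\mapsto g_j\quad(j\ne i\pm1).
\end{equation}
We recall from \cite[Sections 2.3 and 4.2]{CP} that $A(D_n)$ is the subgroup $F\rtimes\B_n$ of index $2$ in $K\rtimes\B_n$, and that $\iota_{x_1}$ induces its graph automorphism. The centre of $A(D_n)$ is generated by $\de\zeta_n$ if $n$ is even, and by $(\de\zeta_n)^2$ if $n$ is odd. By Lemma \ref{free}, $\GT$ acts on $\wh K\rtimes\wh\B_n$ and preserves $\wh A(D_n)$ and $\<\de\zeta_n\>$.

\section{Coverings of the thrice punctured sphere}\label{sect3}

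Let $X=\PP^1\setminus\{0,1,\infty\}=M_{0,4}$. Since $\GT$ commutes with $\Sy_3$, it has a well-defined outer action on $\wh\pi_1T$ for every Riemann surface $T$ isomorphic to $X$. The purpose of this section is to compare two actions of $\GT$ on $\wh\B_3/\<\zeta_3\>$. The following lemma is a form of the combinatorial Belyi cuspidalization of Tsujimura \cite{Ts1}; for cyclic coverings see also Enriquez \cite{En}. We include a proof of the version that we need.

\begin{lemma}\label{belyi}
Let $b:\PP^1\to\PP^1$ be a rational map unramified over $X$, and put $U=b^{-1}(X)$. Let $T\supset U$ be the complement of three of the punctures of $U$. Let $\tau\in\Aut(\wh\pi_1X)$ represent $\sig\in\GT$. Suppose that $\tau$ preserves $\wh\pi_1U$ and fixes, in $\wh\pi_1U$, the conjugacy class of the inertia subgroups of each of these three punctures. Then $\tau$ induces an automorphism of $\wh\pi_1T$ which represents $\sig$.
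\end{lemma}

\begin{proof}
Write $C(X)$ for the space of ordered triples of distinct points of $X$. Then $\wh\pi_1C(X)=\Pi_6=\wh\Pu_5/\<\zeta_5\>$, where the three points are the first three strings. Choose the base points in a small disc $D\subset X$, and lift $D$ to $U$. Let $E<\Pi_6$ be the image of $\wh\pi_1C(D)=\wh\Pu_3$, and let $p_1,p_2,p_3:\Pi_6\to\wh\pi_1X$ be the projections.

\medskip\noindent{\bf Step 1.} \emph{There is an automorphism $\tilde\tau$ of $\Pi_6$ which represents $\sig$, agrees with $\sig$ on $E$, and satisfies $p_i\tilde\tau=\tau p_i$ for $i=1,2,3$.}

We have $p_i\sig=\tau_ip_i$ for some automorphisms $\tau_i$ representing $\sig$. Conjugation by an element of $\wh\B_3$ permutes the $p_i$ according to its image in $\Sy_3$. As $\sig$ preserves $\wh\B_3$ and is trivial on $\Sy_3$, it follows that $\tau_1=\tau_2=\tau_3$. This automorphism differs from $\tau$ by an inner one. Dragging $D$ along loops in $X$, and passing to the closure, we obtain elements which centralize $E$ and have the same, arbitrary, image under the three $p_i$. We compose $\sig$ with conjugation by such an element.

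\medskip\noindent{\bf Step 2.} \emph{$\tilde\tau$ induces an automorphism $\tau'$ of $\wh\pi_1C(T)$.}

The group $\Pi'=\bigcap_ip_i^{-1}(\wh\pi_1U)$ contains $E$ and is preserved by $\tilde\tau$. It is the profinite fundamental group of
\[
Y=\{(z_1,z_2,z_3)\in U^3: b(z_i)\ne b(z_j)\text{ for }i\ne j\}\subset C(T).
\]
The kernel of $\Pi'\to\wh\pi_1C(T)$ is generated by the inertia subgroups of two kinds of divisors: the divisors $z_i=q$ with $q\in T\setminus U$, and the components of $b(z_i)=b(z_j)$ other than the diagonal $z_i=z_j$.

By Theorem \ref{known}(2), $\tilde\tau$ permutes the inertia subgroups in $\Pi'$ which lie over any given boundary divisor of $C(X)$. It fixes the class of the diagonal $z_i=z_j$, because this class has a representative in $E$. It therefore permutes the classes of the other components. The class of a divisor $z_i=q$ is recognized by its image under $p_i$. So the hypothesis on $\tau$ shows that $\tilde\tau$ fixes these classes for the three punctures $q$ of $T$, and permutes the rest. Hence the kernel is preserved.

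\medskip\noindent{\bf End of proof.} We have $\wh\pi_1C(T)\cong\Pi_6$, so the outer class of $\tau'$ is a pair $(\sig',s)\in\GT\times\Sy_6$. By Step 2, $s$ fixes each pair of marked points which contains one of the $z_i$. Thus $s=1$. Consider the forgetful map $C(T)\to M_{0,4}$ which retains $z_1,z_2,z_3$ and one puncture. Its restriction to $E$ is the natural surjection $\wh\Pu_3\to\Pi_4$. So $\tau'$ induces on $\Pi_4$ both the class $\sig'$ and the class $\sig$, whence $\sig'=\sig$. The lemma follows by projecting $C(T)$ onto $T$.
\end{proof}

Now let $T=M_{0,4}$, and let $G$ be $\Sy_2$ or $\Sy_3$. The orbifold fundamental group $\Delta_G$ of $T/G$ is the preimage of $G$ in $\B_3/\<\zeta_3\>$, so $\GT$ acts on $\wh\Delta_G$. The orbifold $T/\Sy_2$ has two punctures and a cone point of order $2$. The orbifold $T/\Sy_3$ has one puncture and cone points of orders $2$ and $3$. In both cases, removing the cone points leaves a copy of $X$. This gives an epimorphism $q_G:\wh\pi_1X\to\wh\Delta_G$.

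\begin{lemma}\label{orbifold}
The map $q_G$ is compatible with the outer actions of $\GT$.
\end{lemma}

\begin{proof}
Let $\tau\in\Aut(\wh\pi_1X)$ represent $\sig$. It fixes the classes of inertia subgroups, so it induces an automorphism $\ov\tau$ of $\wh\Delta_G$. We may choose $\tau$ so that $\ov\tau$ preserves $\wh\pi_1T$ and is trivial on $G$. This is clear for $\Sy_2$. For $\Sy_3$ it holds because all epimorphisms $C_2*C_3\to\Sy_3$ are conjugate.

Then $\tau$ permutes the three punctures of $T$, and this permutation commutes with $G$. It is trivial if $G=\Sy_3$, and it can be made trivial by an inner automorphism if $G=\Sy_2$. Apply Lemma \ref{belyi} to the quotient map $b:\PP^1\to\PP^1/G$. After a further conjugation, $\ov\tau$ agrees with $\sig$ on $\wh\pi_1T$. This normal subgroup has trivial centralizer in $\wh\Delta_G$, so $\ov\tau=\sig$.
\end{proof}

\begin{prop}\label{compare}
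The epimorphism $\varpi:\wh F_2\to\wh\B_3/\<\zeta_3\>$ defined by $u_i\mapsto\al_i$ is compatible with the outer actions of $\GT$.
\end{prop}

\begin{proof}
Write $a$ for the generator of $\B_2$ in $F_2\rtimes\B_2$. The quotient of this group by its centre is $\Delta_{\Sy_2}=\<a,u_2\mid(au_2)^2=1\>$. Setting $a\mapsto\al_1\al_2$ extends $\varpi$ to an epimorphism $\Delta_{\Sy_2}\to\Delta_{\Sy_3}\cong C_3*C_2$, whose kernel is normally generated by $a^3$.

Identify the two copies of $X$ so that the cone points of order $2$ correspond, and so that the puncture encircled by $a$ corresponds to the cone point of order $3$. Then $\varpi q_{\Sy_2}$ and $q_{\Sy_3}$ have the same kernel, and so they differ by an automorphism of the discrete group $C_3*C_2$. Both send the positive loop about the remaining puncture to a conjugate of $\al_2$. This automorphism is therefore trivial on the abelianization, and so it is inner by \cite[Lemma 5.2]{CP}. Now apply Lemma \ref{orbifold} to $\Sy_2$ and to $\Sy_3$.
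\end{proof}

\Remark For elements of $G_\Q$, compatibilities of this kind were made explicit by Nakamura and Tsunogai \cite{NT}.

\section{The action of $\GT$ on an Artin group}\label{sect4}

In this section $\Ga$ has rank $n\ge3$, and we write $A=A(\Ga)$ and $W=W(\Ga)$. By the classification, we may number the vertices so that $m_{12}=3$. Let $s_i$ be the image of $a_i$ in $W$, and put $c=s_1\cdots s_n$. Define
\[
\pi:F_n\to A,\quad u_i\mapsto a_i\,,\qquad\text{and}\qquad\theta:F_n\to W,\quad u_i\mapsto s_i\,.
\]

\subsection{The Hurwitz action}

By a \emph{factorization} of $c$ we mean a homomorphism $F_n\to W$ which sends $u_1,\dots,u_n$ to reflections and $u_0$ to $c$. The group $\B_n$ acts on factorizations by composition. We need three known facts.

\begin{enumerate}
\item[(H1)] The action is transitive, and $\theta$ and $\pi$ have the same stabilizer in $\B_n$. The centralizer of $c$ in $W$ is $\<c\>$.
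\item[(H2)] Let $c=wt_3\cdots t_n$, where the $t_i$ are reflections and $w$ is conjugate to $s_1s_2$. Then $(w,t_3,\dots,t_n)$ and $(s_1s_2,s_3,\dots,s_n)$ lie in the same orbit of $\B_{n-1}$.
\item[(H3)] If $\lambda$ is prime to the order of $c$, then $c^\lambda=\psi(c)$ for some automorphism $\psi$ of $W$ which preserves the set of reflections.
\end{enumerate}

For (H1) see Bessis \cite{Be1}; the statement about stabilizers expresses the isomorphism of $A$ with the group given by the dual presentation. The numbering of the vertices is irrelevant there, because $\Ga$ is a tree and any two numberings are related by cyclic shifts and commutations. Fact (H2) is a case of Ripoll's theorem on primitive factorizations \cite{Ri}, and (H3) is proved in \cite{RRS}.

Let $H<\B_n$ be the stabilizer of $\theta$. It has finite index, and its closure $\wh H$ is the stabilizer of $\theta$ in $\wh\B_n$.

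\begin{lemma}\label{coinv}
The kernel of $\pi:\wh F_n\to\wh A$ is normally generated by the elements $x^{-1}\be(x)$, where $x\in\wh F_n$ and $\be\in\wh H$.
\end{lemma}

\begin{proof}
These elements lie in the kernel by (H1). Conversely, let $i<j$. By (\ref{move}) some braid $\ga$ sends $(u_1,u_2)$ to $(u_i,u_j)$. Then $\be=\ga\al_1^{m_{ij}}\ga^{-1}$ lies in $H$, and the equation $\be(u_i)=u_i$ is the Artin relation of length $m_{ij}$ between $u_i$ and $u_j$.
\end{proof}

If $W$ is a Weyl group, let $\Psi$ be its group of inner automorphisms. If $\Ga=H_3$ or $H_4$, let $\Psi$ be the group of all automorphisms which preserve the set of reflections.

\begin{lemma}\label{psi}
For every $\lambda\in\wh\Z^\times$ there is $\psi\in\Psi$ with $\psi(c)=c^\lambda$. Every $\psi\in\Psi$ which fixes $c$ is conjugation by a power of $c$.
\end{lemma}

\begin{proof}
The characters of a Weyl group are rational, so in that case $c^\lambda$ is conjugate to $c$. For $H_3$ and $H_4$ the first statement is (H3).

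For the second statement it suffices, by (H1), to show that $\psi$ is inner when $\Ga=H_3$ or $H_4$. Let $V$ be the reflection representation. Since $\Ga$ is a tree, the roots of the reflections $\psi(s_i)$ can be chosen so that their Gram matrix is either the standard one or its conjugate under $\sqrt5\mapsto-\sqrt5$. The trace of $c$ on $V$ is $(\sqrt5-1)/2$, and $\psi(c)=c$, so the second case is impossible. Hence $\psi$ is induced by an isometry which normalizes $W$. Such an isometry lies in $W$, because $\Ga$ has no nontrivial automorphism.
\end{proof}

\subsection{Construction of the action}

Put
\[
\G=\{\tau\in\wh\B_n\rtimes\GT:\ \theta\circ\tau=\psi\circ\theta\text{ for some }\psi\in\Psi\}.
\]
This is an open subgroup. The maps $\theta$ and $\psi\theta$ have the same stabilizer, so $\G$ normalizes $\wh H$. By Lemma \ref{coinv}, the action of $\G$ on $\wh F_n$ descends to $\wh A$.

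\begin{prop}\label{construct}
The projection $\G\to\GT$ is surjective, and its kernel acts on $\wh A$ by inner automorphisms. Hence we obtain a homomorphism $e:\GT\to\Out(\wh A)$.
\end{prop}

\begin{proof}
Let $\sig=(\lambda,f)$. By Lemma \ref{free}, $\theta\sig$ sends each $u_i$ to a reflection and $u_0$ to $c^\lambda$. Choose $\psi\in\Psi$ with $\psi(c)=c^\lambda$. Then $\psi^{-1}\theta\sig$ is a factorization of $c$. By (H1), $\psi^{-1}\theta\sig\be=\theta$ for some braid $\be$. Thus $\sig\be\in\G$.

The kernel $\G\cap\wh\B_n$ is open in $\wh\B_n$, and the inner automorphisms form a closed subgroup of $\Aut(\wh A)$. So it is enough to consider $\be\in\G\cap\B_n$. If $\theta\be=\psi\theta$, then $\psi$ fixes $c$. By Lemma \ref{psi}, $\be\zeta_n^k\in H$ for some $k$. Now $H$ acts trivially on $A$, and $\zeta_n$ acts as conjugation by $\pi(u_0)^{-1}$.
\end{proof}

To prove that $e$ is injective we look at a parabolic subgroup of type $A_2$. Let $J=\<a_1,a_2\><\wh A$, and let $\mathcal N<\wh A$ be the preimage of the normalizer of $\<s_1,s_2\>$ in $W$. Project $M(\Ga)$ orthogonally onto the span of the first two simple roots, and then projectivize. This gives a map $M(\Ga)\to M_{0,4}$. It is equivariant for the normalizer of $\<s_1,s_2\>$, which acts on $M_{0,4}$ through $\Sy_3$. So it induces a homomorphism
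\[
r:\mathcal N\longrightarrow\wh\B_3/\<\zeta_3\>\,,\qquad\text{with } r(a_1)=\al_1\text{ and } r(a_2)=\al_2\,.
\]

\begin{lemma}\label{parabolic}
For every $\sig\in\GT$, the class $e(\sig)$ has a representative $\varphi$ such that $\varphi(J)=J$ and $r\varphi=\sig r$ on $J$.
\end{lemma}

\begin{proof}
By Lemma \ref{free}(ii), some $\tau_0\in\wh\B_n\sig$ agrees with $\iota_h\sig_{(2)}$ on $\wh F_2$. Choose $\psi$ as in the preceding proof, and write the factorization $\psi^{-1}\theta\tau_0$ as $(t_1,\dots,t_n)$. Then $t_1t_2$ is conjugate to $s_1s_2$. For a Weyl group this holds because $\psi$ is inner and $(s_1s_2)^\lambda$ is conjugate to $s_1s_2$. In $H_3$ and $H_4$, all elements of order $3$ which are products of two reflections are conjugate.

By (H2), a braid on $n-1$ strings sends $(t_1t_2,t_3,\dots,t_n)$ to $(s_1s_2,s_3,\dots,s_n)$. Its permutation fixes the first string, since $t_1t_2$ is not a reflection. Double that string. We get $\be\in\B_n$ which acts on $u_1,u_2$ by a simultaneous conjugation, and such that
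\[
\psi^{-1}\theta\tau_0\be=(t_1',t_2',s_3,\dots,s_n),\qquad t_1't_2'=s_1s_2\,.
\]
The reflections $t_1',t_2'$ fix the fixed space of $s_1s_2$, so they lie in $\<s_1,s_2\>$. Hence a power of $\al_1$ sends $(t_1',t_2')$ to $(s_1,s_2)$, and $\tau=\tau_0\be\al_1^k$ lies in $\G$ for some $k$.

On $\wh F_2$ we have $\tau=\iota_{h'}\al_1^{k\lambda}\sig_{(2)}$ for some $h'\in\wh F_n$, and also $\pi\al_1=\iota_{a_1a_2}\pi$. So $e(\sig)$ has a representative $\varphi$ with $\varphi\pi=\pi\sig_{(2)}$ on $\wh F_2$. Finally, $r\pi=\varpi$ on $\wh F_2$. By Proposition \ref{compare}, $r\varphi$ and $\sig r$ differ on $J$ by a conjugation. We remove it by composing $\varphi$ with conjugation by an element of $J$.
\end{proof}

\begin{thm}\label{action}
Let $\Ga$ be a connected Coxeter graph of spherical type with at least three vertices. The homomorphism $e:\GT\to\Out(\wh A(\Ga))$ is injective, and it extends the Galois action on the profinite fundamental group of $N(\Ga)$.
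\end{thm}

\begin{proof}
Suppose that the automorphism $\varphi$ of Lemma \ref{parabolic} is inner, say $\varphi=\iota_g$. Then $g$ normalizes $J$, so $g\in\mathcal N$. Hence $\sig$ acts on $\wh\B_3/\<\zeta_3\>$ as conjugation by $r(g)$. Its class in $\Out(\Pi_4)$ thus lies in $\Sy_3$, and $\sig=1$.

For the second statement, recall that $N(\Ga)$ is the complement in affine $n$-space of the discriminant, a polynomial which is monic of degree $n$ in the last variable. Its coefficients may be taken rational. For a Weyl group we use rational invariants of the root lattice, and for $H_3$ and $H_4$ we refer to \cite{MM}. A general line parallel to the last axis meets $N(\Ga)$ in a line with $n$ punctures. For a suitable standard basis, its inclusion induces $\pi$ (see \cite{Be1,Be2}).

Choose this line to be rational. It is then a rational fibre of the universal family of lines with $n$ punctures. The total space of that family has fundamental group $F_n\rtimes\B_n$, and the Galois action on its completion is given by Theorem \ref{known}(1). So an element $\sig\in G_\Q$ acts on the group $\wh F_n$ of our line, up to conjugation, as some $\tau\in\wh\B_n\sig$, and $\tau$ induces the Galois action on $\wh A$.

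Since $\tau$ sends each $u_i$ to a conjugate of some $u_j^\lambda$, it induces an automorphism $\psi$ of $W$ which preserves the reflections. For a Weyl group $\psi$ is inner, because the covering $M(\Ga)\to N(\Ga)$ and its deck transformations are defined over $\Q$. In all cases $\tau\in\G$, so the Galois action of $\sig$ is $e(\sig)$.
\end{proof}

\section{Automorphisms in types $B$ and $D$}\label{sect5}

We assume that $n\ge5$, except in Lemma \ref{centralizer}.

\subsection{Automorphisms of $\wh A(B_n)$}

\begin{thm}\label{typeB}
The centre $Z$ of $\wh A(B_n)$ is $\<\zeta_{n+1}\>$, and $\Out(\wh A(B_n)/Z)\cong\GT\times C_2$.
\end{thm}

\begin{proof}
The group $G=\wh A(B_n)/\<\zeta_{n+1}\>$ is an extension of $\Sy_n$ by $\Pi_{n+2}$. By Theorem \ref{known}(3), conjugation identifies $G$ with the preimage of $\Sy_n<\Sy_{n+2}$ in $\Aut(\Pi_{n+2})$. In particular $\Pi_{n+2}$ has trivial centralizer in $G$, which gives the centre. By Theorem \ref{quotients}, $\Pi_{n+2}$ is characteristic in $G$. So $\Aut(G)$ is the normalizer of $G$ in $\Aut(\Pi_{n+2})$. The normalizer of $\Sy_n$ in $\GT\times\Sy_{n+2}$ is $\GT\times\Sy_n\times\Sy_2$.
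\end{proof}

\subsection{Elements fixed by braids}

We use the notation of Subsection \ref{monodromy}. The group $K$ is the fundamental group of a closed disc $O$ with $n$ cone points of order $2$. The base point is on the boundary, $\de$ is the boundary loop, and $\B_n$ acts as the mapping class group. A torsion-free normal subgroup $U$ of finite index in $K$ corresponds to a compact oriented surface $\Sigma_U$ covering $O$. Our method is to pass to the homology of all these surfaces, as is done in combinatorial anabelian geometry (see Mochizuki \cite{Mo}).

\begin{lemma}\label{centralizer}
Let $n\ge3$ and $0\ne m\in\wh\Z$. The centralizer of $\de^m$ in $\wh K$ is $\<\de\>$.
\end{lemma}

\begin{proof}
Let $g\notin\<\de\>$. Choose $U$ such that $g\notin\<\de\>\wh U$ and $\Sigma_U$ has at least three boundary components. Let $k$ be the order of $\de$ in $K/U$. Then $\de^k$ and $g\de^kg^{-1}$ represent the classes of two distinct boundary components, and these form part of a basis of $H_1(\Sigma_U;\wh\Z)$. Hence $\de^{km}\ne g\de^{km}g^{-1}$.
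\end{proof}

\begin{lemma}\label{twist}
Let $\mathcal C$ be a union of disjoint simple closed curves in $O$, each enclosing at least two cone points. Let $\tau\in\B_n$ be the product of the positive Dehn twists about these curves, and let $w\in\wh K$.
\begin{enumerate}
\item[(i)] $\tau(w)=w$ if and only if $w$ lies in the closure of the fundamental group of the outer component of $O\setminus\mathcal C$.
\item[(ii)] Suppose that $\<w\>$ is a pro-$3$ group and that $\tau(w)$ is conjugate to $w$. Then $w$ is conjugate into the closure of the fundamental group of some component of $O\setminus\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $U$ and write $\Sigma=\Sigma_U$. Let $B\subset\partial\Sigma$ be the fibre over the base point, fix $b\in B$, and let $c_1,\dots,c_k$ be the curves over $\mathcal C$. Lifting loops to paths which start at $b$ defines a crossed homomorphism $K\to H_1(\Sigma,B;\Z)$. It extends to a continuous map $\xi:\wh K\to H_1(\Sigma,B;\wh\Z)$.

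A suitable power $\tau^N$ lifts to a product $T$ of positive powers of the twists about all the $c_j$. Then $\xi(\tau^Nw)=T\xi(w)$. As $T$ fixes $B$, the automorphism $\tau^N$ is trivial on $K/U$. We have
\[
Tx-x=\sum_jn_j\,(x\cdot c_j)\,c_j\,,\qquad n_j>0.
\]
If $x$ is an integral class and $Tx=x$, then intersecting with $x$ gives $\sum n_j(x\cdot c_j)^2=0$. So
\begin{equation}\label{positive}
Tx=x\quad\Longrightarrow\quad x\cdot c_j=0\text{ for all }j.
\end{equation}
Since $\wh\Z$ is flat over $\Z$, this also holds with coefficients in $\wh\Z$.

(i) Let $V<K$ be the group of the outer component. Clearly $\tau$ fixes $V$. Suppose that $\tau(w)=w$, and let $\Sigma_0$ be the component of $\Sigma\setminus\bigcup c_j$ which contains $b$. By (\ref{positive}), $\xi(w)$ has intersection number zero with the frontier of $\Sigma_0$. The boundary of $\xi(w)$ is $wb-b$, so $wb\in\Sigma_0$. This means that $w\in V\wh U$. As $U$ is arbitrary, $w$ lies in the closure of $V$.

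(ii) Replacing $N$ by its product with $|K/U|$, we may assume that $\tau^N(w)$ is conjugate to $w$ by an element of $\wh U$. Let $C<K/U$ be the cyclic $3$-group generated by the image of $w$, and let $q$ be its order. Then $T$ fixes the class of $w^q$ in $H_1(\Sigma;\wh\Z)$, so this class has intersection number zero with every $c_j$. The group $C$ acts freely on $\Sigma$, and $w$ defines a class in $H_1(\Sigma/C;\wh\Z)$. Since $\wh\Z$ is torsion-free, this class has intersection number zero with the image of every $c_j$.

Suppose that $C$ stabilizes no component of $\Sigma\setminus\bigcup c_j$. Then all the stabilizers lie in the subgroup of index $3$. So the homomorphism $\chi:\pi_1(\Sigma/C)\to C\to\Z/3$ vanishes on the loops which avoid the images of the $c_j$. It is therefore a linear combination of the intersection numbers with these curves. This gives $\chi(w)=0$, a contradiction. Thus the conclusion of (ii) holds in every quotient $K/U$, and it holds in $\wh K$ by compactness.
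\end{proof}

\begin{lemma}\label{boundary}
Let $v\in\wh K$ generate a subgroup isomorphic to $\wh\Z$. If every braid sends $v$ to a conjugate of $v$, then $v$ is conjugate into $\<\de\>$.
\end{lemma}

\begin{proof}
Let $w\neq1$ be the $3$-part of $v$. By Lemma \ref{centralizer} it suffices to show that $w$ is conjugate into $\<\de\>$. Apply Lemma \ref{twist}(ii) to the curve which encloses the first $n-1$ cone points. We find that $w$ is conjugate into $\<x_1,\dots,x_{n-1}\>$ or into $\<\de,x_n\>$.

In the first case, (\ref{move}) shows that $w$ is conjugate into $\<x_j:j\ne i\>$ for each $i$. Let $\kappa_i$ be the endomorphism of $\wh K$ which kills $x_i$ and fixes the other generators. Then $\kappa_i(w)$ is conjugate to $w$ for each $i$. So $w$ is conjugate to $\kappa_1\cdots\kappa_n(w)=1$, which is absurd.

Hence $w$ is conjugate to $\omega(\de,x_n)$, for some element $\omega(d,x)$ of the completion of $\<d,x\mid x^2=1\>$. Applying $\al_{n-1}^{-1}$, we see that $\omega(\de,x_n)$ is conjugate to $\omega(\de,x_{n-1})$. Let $Q$ be a finite quotient of $\<d,x\mid x^2=1\>$, acting on $\Omega=Q/\<d\>$. Every permutation is a product of two elements of order at most $2$. So there is an action of $K$ on $\Omega$ in which $x_1x_2$ acts as $dx$, the elements $x_3,\dots,x_{n-1}$ act trivially, and $x_n$ acts as $x$. Then $\de$ acts as $d$.

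It follows that $\omega(d,x)$ and $\omega(d,1)$ are conjugate as permutations of $\Omega$. The second has a fixed point, hence so does the first. Thus $\omega(d,x)$ is conjugate into $\<d\>$ in every $Q$, and we conclude by compactness.
\end{proof}

\subsection{Equivariant automorphisms}

The next lemma replaces the arguments with reduced words in \cite[Section 4.2]{CP}.

\begin{lemma}\label{word}
Let $\omega(x,d)$ be an element of the free profinite group on $x,d$ which generates this group together with $d$. Suppose that
\[
\omega(xy,d)=\omega(x,d)\,\omega(y,d)
\]
in the free profinite group on $x,y,d$. Then $\omega(x,d)=d^kxd^{-k}$ for some $k\in\wh\Z$.
\end{lemma}

\begin{proof}
For any element $d$ of any finite group, the map $y\mapsto\omega(y,d)$ is an endomorphism. It is injective, because $y$ can be recovered from $\omega(y,d)$ and $d$. So it is an automorphism.

Let $x^\mu d^\nu$ be the image of $\omega$ in the abelianization. Then $\nu=0$, since $\omega(1,d)=1$. Taking $d=1$, we see that $y\mapsto y^\mu$ is an automorphism of every symmetric group. It fixes the transpositions, so it is the identity, and $\mu=1$. Consequently $\omega(y,d)=y$ whenever $y$ commutes with $d$.

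Let $Q$ be a finite quotient of the free group on $x,d$. Embed $Q$ in $\Sy_N$, $N=7|Q|$, by a free action. Since $N>6$, the automorphism $y\mapsto\omega(y,d)$ of $\Sy_N$ is conjugation by some element $g$. This element commutes with the centralizer of $d$, so it lies in the centre of that centralizer. The centralizer is a wreath product $\<d\>\wr\Sy_j$ with $j\ge7$, and its centre is $\<d\>$. Hence $\omega(x,d)=d^kxd^{-k}$ in $Q$ for some $k$. The lemma follows by compactness.
\end{proof}

Put $L=F$ if $n$ is even, and $L=K$ if $n$ is odd. In both cases $L$ is generated by $F$ and $\de$. The following is the profinite counterpart of \cite[Theorem 4.3]{CP}. Related centralizers, for automorphisms assumed to preserve the boundary subgroups, are studied in \cite{HM,Ts2}.

\begin{prop}\label{equivariant}
Every $\B_n$-equivariant automorphism of $\wh L$ which fixes $\de$ is conjugation by an element of $\<\de\>$.
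\end{prop}

\begin{proof}
Let $\varphi$ be such an automorphism. Let $\mathcal C$ consist of a curve enclosing the first two cone points and a curve enclosing the others. The group of the outer component is free on $g_1$ and $\de$, and it lies in $L$. By Lemma \ref{twist}(i), $\varphi$ restricts to an automorphism of its closure. So $\varphi(g_1)=\omega(g_1,\de)$, where $\omega(x,d)$ and $d$ generate the free profinite group on $x,d$.

By equivariance, $\varphi(g)=\omega(g,\de)$ for every $g$ in the $\B_n$-orbit of $g_1$. This orbit contains all the $g_i$, since $\al_i\al_{i+1}(g_i)=g_{i+1}$. It also contains $\al_2(g_1)=g_1g_2$. Hence
\[
\omega(g_1g_2,\de)=\omega(g_1,\de)\,\omega(g_2,\de).
\]
As $n\ge5$, the element $x_4\cdots x_n$ has infinite order. So in $K$ we have
\[
\<x_1,x_2,x_3\>*\<x_4\cdots x_n\>=\<x_1,x_2,x_3\>*\<\de\>,
\]
and $g_1,g_2,\de$ freely generate a subgroup. Lemma \ref{word} now gives $k\in\wh\Z$ such that $\varphi(g_i)=\de^kg_i\de^{-k}$ for all $i$.
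\end{proof}

\subsection{Automorphisms of $\wh A(D_n)$}

\begin{thm}\label{typeD}
The centre $Z$ of $\wh A(D_n)$ is the closure of the centre of $A(D_n)$. The group $\Out(\wh A(D_n)/Z)$ is generated by $\GT$ and the graph automorphism. It is isomorphic to $\GT\times C_2$ if $n$ is even, and to $\GT$ if $n$ is odd.
\end{thm}

\begin{proof}
By Subsection \ref{monodromy}, the completion of the central quotient of $A(D_n)$ is $G=(\wh L\rtimes\wh\B_n)/\<\de\zeta_n\>$. It contains $\wh L$ and $\wh\B_n$, and there is an exact sequence
\[
1\longrightarrow\wh L\longrightarrow G\longrightarrow\wh\B_n/\<\zeta_n\>\longrightarrow1 .
\]
Conjugation by an element of $\wh K$ acts on $G$ as an inner automorphism, possibly composed with the graph automorphism. It is trivial on the quotient $\wh\B_n/\<\zeta_n\>$. Let $\varphi\in\Aut(G)$.

\medskip\noindent{\bf Step 1.} \emph{$\varphi(\wh L)=\wh L$.}

The kernel $G_0$ of $G\to\Sy_n$ is characteristic by Theorem \ref{quotients}, and $G_0/\wh L=\Pi_{n+1}$. By (\ref{mono}) we have $\al_i^2(g_{i+1})=g_i^{-2}g_{i+1}$ and $\al_i^2(g_{i-1})=g_{i-1}g_i^2$. So every homomorphism $G_0\to\Z_\ell$ vanishes on all the $g_i$, hence on $\wh L$, and hence also on $\varphi(\wh L)$. By Lemma \ref{normal}, the image of $\varphi(\wh L)$ in $\Pi_{n+1}$ is trivial. The same applies to $\varphi^{-1}$.

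\medskip
By Theorem \ref{known}(4), Step 1 gives a homomorphism $\Out(G)\to\GT$. It is split by the action of Subsection \ref{monodromy}. We now determine its kernel, following the outline of \cite[Section 4.2]{CP}. So suppose that $\varphi(\ga)=k_\ga\ga$, with $k_\ga\in\wh L$, for all $\ga\in\wh\B_n$.

\medskip\noindent{\bf Step 2.} \emph{After composing $\varphi$ with conjugation by an element of $\wh K$, there is $m\in\wh\Z$ such that $\varphi(\al_i)=\de^m\al_i$ for all $i$.}

Braids commute with $\de$, so they fix the conjugacy class of $\varphi(\de)$ in $\wh L$. By Lemma \ref{boundary} we may assume that $\varphi(\de)\in\<\de\>$. Then $k_\ga$ commutes with $\varphi(\de)$, so $k_\ga\in\<\de\>$ by Lemma \ref{centralizer}. It follows that $\ga\mapsto k_\ga$ is a homomorphism to an abelian group. It takes the same value on all the $\al_i$, since these are conjugate.

\medskip\noindent{\bf Step 3.} \emph{$m=0$.}

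Let $\kappa:\wh K\to\<x_3,\dots,x_n\>$ be the map which kills $x_1$ and $x_2$. Then $\kappa\al_1=\kappa$. Suppose that $m\ne0$. If $y\in\wh L$ is fixed by $\al_1$, then $\varphi(y)$ commutes with $\de^m\al_1$, so $\kappa\varphi(y)$ commutes with $\kappa(\de)^m$. By Lemma \ref{centralizer}, applied to $n-2$ cone points, $\kappa\varphi(y)\in\<\kappa(\de)\>$.

The group $\wh L$ is generated by $g_2$ together with $\de,g_1,g_3,\dots,g_{n-1}$, and the latter elements are fixed by $\al_1$. So $\kappa(\wh L)=\kappa\varphi(\wh L)$ is generated by two elements. This is false. If $n$ is even, $\kappa(\wh L)$ is free of rank $n-3\ge3$. If $n$ is odd, it maps onto $C_2^{n-2}$, with $n-2\ge3$.

\medskip\noindent{\bf End of proof.} Now $\varphi$ fixes $\wh\B_n$, and in particular it fixes $\de=\zeta_n^{-1}$. By Proposition \ref{equivariant}, it agrees on $\wh L$ with conjugation by some $\de^k$. This element centralizes $\wh\B_n$, so $\varphi$ is inner. Thus the kernel of $\Out(G)\to\GT$ is generated by the graph automorphism. It has order at most $2$, so it is central, and $\Out(G)$ is its direct product with $\GT$.

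Finally, consider an element of $(\wh K\rtimes\wh\B_n)/\<\de\zeta_n\>$ which centralizes $G$. It lies in $\wh K$, because $\wh\B_n/\<\zeta_n\>$ has trivial centre. It commutes with $\de$ and with $g_1$, so it is trivial by Lemma \ref{centralizer}. This proves the statement about the centre. It also shows that $\iota_{x_1}$ is an inner automorphism of $G$ if and only if $x_1\in L$, that is, if and only if $n$ is odd.
\end{proof}

Write $(1+k\wh\Z)^\times$ for the group of units of $\wh\Z$ which are congruent to $1$ modulo $k$.

\begin{corollary}\label{centre}
For $n\ge5$,
\[
\Out(\wh A(D_n))\cong
\begin{cases}
\GT\times(1+n(n-1)\wh\Z)^\times\times C_2&\text{if $n$ is even,}\\
\GT\times(1+2n(n-1)\wh\Z)^\times&\text{if $n$ is odd.}
\end{cases}
\]
\end{corollary}

\begin{proof}
Let $z$ be the positive generator of the centre. Its length $k$ is $n(n-1)$ if $n$ is even, and $2n(n-1)$ if $n$ is odd. By Theorem \ref{typeD}, the map $\Out(\wh A(D_n))\to\Out(G)$ is surjective. Its kernel consists of the \emph{transvections} $a_i\mapsto a_iz^m$, where $m\in\wh\Z$ and $1+km$ is a unit. Such a map multiplies the abelianization $\wh\Z$ by $1+km$. So the kernel is $(1+k\wh\Z)^\times$, and $\Out(\wh A(D_n))$ embeds in $\Out(G)\times\wh\Z^\times$. It follows that the kernel, $\GT$ and the graph automorphism commute with one another.
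\end{proof}

\Remark In the same way, $\Out(\wh A(B_n))$ is an extension of $\GT\times C_2$ by a group of transvections, since the involution in Theorem \ref{typeB} lifts to $A(B_n)$ by \cite{CC}.

\section{Automorphisms in type $E$}\label{sect6}

Let $\Ga=E_6$, $E_7$ or $E_8$. We keep the notation of Section \ref{sect4}, and number the vertices so that $1,2,3,4$ span a subgraph of type $A_4$, in this order.

Let $G_0$ be the kernel of $\wh A\to W/Z(W)$. It is the profinite fundamental group of $M(\Ga)/Z(W)$, and it is characteristic by Theorem \ref{quotients}. Project $M(\Ga)$ onto the span of the first three simple roots, and projectivize. This gives a map to $M_{0,5}$, and hence an epimorphism $r_3:G_0\to\Pi_5$. Its composition with a forgetful map is the restriction $r:G_0\to\Pi_4$ of the homomorphism $r$ of Section \ref{sect4}.

The map $M(\Ga)/Z(W)\to M_{0,5}$ is a smooth surjective morphism with connected fibres. For such a morphism, the kernel on fundamental groups is the image of the group of a general fibre (Nori \cite[Lemma 1.5]{No}). So $\ker r_3$ is finitely generated.

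Fix a prime $\ell$. The space $H_1(G_0;\Q_\ell)$ has a basis of meridians $\mu_t$, indexed by the reflections $t\in W$. Let $\mu$ be their sum. Both $r$ and $r_3$ kill $\mu$.

\begin{lemma}\label{scalar}
Let $\varphi\in\Aut(\wh A)$ induce the identity on $W/Z(W)$. Then $\varphi$ acts as a scalar on $H_1(G_0;\Q_\ell)/\Q_\ell\mu$.
\end{lemma}

\begin{proof}
The action of $\varphi$ on $H_1(G_0;\Q_\ell)$ commutes with $W$. In these three types $W$ has three orbits on ordered pairs of reflections, according as their product has order $1$, $2$ or $3$. So there are constants $p,q$ such that, for all $t$,
\[
\varphi(\mu_t)\equiv p\,\mu_t+q\sum_{t'}\mu_{t'}\pmod{\Q_\ell\mu},
\]
where the sum runs over the reflections $t'\ne t$ which commute with $t$.

Identify $\<s_1,\dots,s_4\>$ with $\Sy_5$. The space $H_1(\Pi_4;\Q_\ell)$ is spanned by the images of $\mu_{(12)},\mu_{(13)},\mu_{(23)}$, with the single relation that their sum is zero, and $r$ kills the other $\mu_t$. Hence
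\[
r\varphi(\mu_{(34)})=q\,\mu_{(12)}\,,\qquad r\varphi(\mu_{(25)})=q\,\mu_{(13)}\,.
\]
The pair $(34),(25)$ is conjugate to the pair $s_1,s_3$. So $\mu_{(34)}$ and $\mu_{(25)}$ are represented by commuting elements of $G_0$. Commuting elements of the free profinite group $\Pi_4$ have proportional classes in $H_1(\Pi_4;\Q_\ell)$, as one sees in the Heisenberg quotient. Therefore $q=0$.
\end{proof}

\begin{thm}\label{typeE}
Let $\Ga=E_6$, $E_7$ or $E_8$. There is a homomorphism $\rho:\Out(\wh A(\Ga))\to\GT$ such that $\rho\circ e$ is the identity. Thus $\Out(\wh A(\Ga))=\ker\rho\rtimes\GT$.
\end{thm}

\begin{proof}
The group $W/Z(W)$ is $U_4(2){:}2$, $Sp_6(2)$ or $O_8^+(2){:}2$, and all its automorphisms are inner \cite{Atlas}. So each class in $\Out(\wh A)$ has a representative $\varphi$ as in Lemma \ref{scalar}, which is unique up to conjugation by $G_0$.

By Lemma \ref{scalar}, the finitely generated normal subgroup $r_3\varphi(\ker r_3)$ of $\Pi_5$ has trivial image in $H_1(\Pi_5;\Q_\ell)$. By Lemma \ref{normal} it is trivial. The same applies to $\varphi^{-1}$. So $\varphi$ induces an automorphism of $\Pi_5$, whose outer class is a pair $(\sig,s)\in\GT\times\Sy_5$. Both $\varphi$ and $\sig$ act as scalars on $H_1(\Pi_5;\Q_\ell)$, and no nontrivial element of $\Sy_5$ does so. Hence $s=1$. Setting $\rho(\varphi)=\sig$ defines a homomorphism. By Theorem \ref{known}(2), $\rho(\varphi)$ is also the outer automorphism which $\varphi$ induces on $\Pi_4$ through $r$.

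Now let $\sig\in\GT$, and let $\varphi$ represent $e(\sig)$ as in Lemma \ref{parabolic}. It induces an inner automorphism of $W$ which preserves $\<s_1,s_2\>$. So there is $g\in\mathcal N$ such that $\varphi'=\iota_g\varphi$ induces the identity on $W$. We have $r\varphi'=\iota_{r(g)}\sig r$ on $J\cap G_0$, and $r(J\cap G_0)=\Pi_4$. Thus $\rho(e(\sig))$ and $\sig$ differ in $\Out(\Pi_4)$ by an element of $\Sy_3$. Both lie in $\GT$, so they are equal.
\end{proof}

\end{document}
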